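\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\jac}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\FF}{F}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
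\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newenvironment{clist}[1]
{\begin{enumerate}[\normalfont #1]}
{\end{enumerate}}

\begin{document}

\title{Free Swan modules and the weak cancellation property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20C05; Secondary 19A13, 55P15}

\begin{abstract}
We determine, for every finite group $G$, which stably free Swan modules over $\Z G$ are free. The only obstructions are Jacobi symbols, indexed by the odd primes which divide the order of a quaternion quotient $Q_{8m}$ of $G$. Hofmann and Nicholson previously found a non-free stably free Swan module over $Q_{56}$, answering a question from Wall's problem list. We list the free Swan modules over all quaternion groups, and show that the groups which arise as stably free Swan modules modulo free ones are exactly the finite elementary abelian $2$-groups.

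As an application, we count the homotopy types which remain after a single stabilisation in a stable class of finite $n$-complexes with finite fundamental group and $(n-1)$-connected universal cover. This number is always a power of two, and every power of two occurs in each dimension $n \equiv 3 \bmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with norm element $N = \sum_{g \in G} g$. For an integer $r$ coprime to $|G|$, the left ideal $(N,r)$ of $\Z G$ is called a \textit{Swan module}. It is projective, and its isomorphism class depends only on $r \in (\Z/|G|)^\times$ \cite{Sw60}. The classes $r$ for which $(N,r)$ is free, respectively stably free, form subgroups
\[ \FF(G) \le \SF(G) \le (\Z/|G|)^\times, \]
and $G$ has the \textit{weak cancellation property} if $\FF(G) = \SF(G)$ \cite{Jo04}.

Whether this property always holds was asked by Dyer \cite[p276]{Dy76} and, for groups with periodic cohomology, in Wall's list \cite[Problem A4]{Wa79}. Swan verified it for quaternion $2$-groups and for the quaternion groups $Q_{4p}$ with $p$ an odd prime \cite{Sw83} (see also \cite{Ed06}). Hofmann and Nicholson \cite[Theorem A]{HN25} gave a negative answer by showing that $(N,15)$ is stably free but not free over $Q_{56}$. Their proof rests on unit calculations specific to the prime $7$, and their computer search found no other quaternion group for which the property fails.

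Our main result determines $\FF(G)$ as a subgroup of $\SF(G)$ for all finite groups. Let $\Pi(G)$ be the set of odd primes $p$ such that $G$ has a quaternion quotient $Q_{8m}$ with $p \mid m$. For $p \in \Pi(G)$, the Jacobi symbol $\jac{p}{r}$, computed with a positive representative of $r$, is a character of $(\Z/|G|)^\times$.

\begin{thmx} \label{thmx:main}
Let $G$ be a finite group and let $r \in (\Z/|G|)^\times$. Then $(N,r)$ is free if and only if it is stably free and $\jac{p}{r} = 1$ for all $p \in \Pi(G)$.
\end{thmx}

In particular, $G$ has the weak cancellation property whenever $\Pi(G)$ is empty. The example over $Q_{56}$ is detected by $\jac{7}{15} = -1$. The first step in the proof is the case of quaternion groups, where the answer makes no reference to stable freeness.

\begin{thmx} \label{thmx:quaternion}
Let $n \ge 2$. If $n$ is odd, then every Swan module over $Q_{4n}$ is free. If $n$ is even, then $(N,r)$ is free over $Q_{4n}$ if and only if $r$ or $-r$ is a square modulo $4n$.
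\end{thmx}

This agrees with the values computed in \cite[Appendix A]{HN25}. Bentzen and Madsen \cite{BM83} determined $\SF(Q_{8p})$ for all odd primes $p$, and their result gives the following. Here $\ord_p(2)$ is the order of $2$ in $(\Z/p)^\times$.

\begin{corollary} \label{cor:Q8p}
Let $p$ be an odd prime. Then $Q_{8p}$ has the weak cancellation property if and only if $\ord_p(2)$ is even. If a finite group $G$ fails the property, then $\ord_p(2)$ is odd for some $p \in \Pi(G)$. In particular, $Q_{56}$ is the unique smallest finite group for which it fails.
\end{corollary}

The primes with $\ord_p(2)$ odd include all $p \equiv 7 \bmod 8$ and have Dirichlet density $7/24$ \cite{Ha66}.

By Theorem \ref{thmx:main}, we have $\SF(G)/\FF(G) \cong (\Z/2)^d$ for some $d \le |\Pi(G)|$. We next show that this bound is attained for every $d$.

\begin{thmx} \label{thmx:rank}
Let $p_1, \dots, p_d$ be primes congruent to $7 \bmod 8$ such that $\jac{p_j}{p_k} = 1$ for all $j<k$, and let $m = p_1 \cdots p_d$. Then $(N,r)$ is stably free over $Q_{8m}$ if and only if $r \equiv \pm 1 \bmod 8$, and
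\[ \SF(Q_{8m})/\FF(Q_{8m}) \cong (\Z/2)^d. \]
\end{thmx}

Such primes exist for all $d$: by Dirichlet's theorem and quadratic reciprocity, we can take $p_k \equiv -1 \bmod 8p_1 \cdots p_{k-1}$. Hence the groups of the form $\SF(G)/\FF(G)$ are exactly the finite elementary abelian $2$-groups.

We now turn to topology. Finite $n$-complexes $X$ and $Y$ are \textit{stably equivalent} if they become homotopy equivalent after wedging on the same number of copies of $S^n$. Let $h(X)$ be the number of homotopy types of the form $Y \vee S^n$ with $Y$ stably equivalent to $X$. For each $n \equiv 3 \bmod 4$, an example with $h(X) = 2$ and fundamental group $Q_{56}$ was given in \cite[Theorem B]{HN25}. Nicholson has since constructed $2$-complexes with infinite fundamental group for which arbitrarily many stabilisations are needed \cite{Ni26}. For the complexes considered below, two stabilisations always suffice \cite[Theorem 1]{Dy78}, and we determine all possible values of $h(X)$.

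\begin{thmx} \label{thmx:CW}
Let $n \ge 2$ and let $X$ be a finite $n$-complex with finite fundamental group $G$ and $(n-1)$-connected universal cover. Then $h(X) = |\SF(G)/\FF(G)|$ if $\wt X \simeq S^n$, and $h(X) = 1$ otherwise. In particular, $h(X)$ is a power of two. For each $n \equiv 3 \bmod 4$, every power of two occurs.
\end{thmx}

For example, if $m$ is as in Theorem \ref{thmx:rank} and $n \equiv 3 \bmod 4$, then there are $2^d$ finite $n$-complexes with fundamental group $Q_{8m}$ which are all homotopy equivalent after two stabilisations but pairwise distinct after one.

None of our proofs uses a computer. We work with adelic units and strong approximation, as in the cancellation theory of Fr\"ohlich \cite{Fr75} and Swan \cite{Sw83} (see also \cite{MOV83,Ni21}). Induction theorems are a standard tool for studying stable freeness of Swan modules (see, for example, \cite{Ul76}). We show that they can also be used to prove freeness, which reduces Theorem \ref{thmx:main} to $2$-hyperelementary groups. For most of these groups, we then build a generator from a congruence between determinants. This congruence is a version, with unramified coefficients and a definite sign, of the argument behind Taylor's calculation of the Swan subgroup of a $p$-group \cite{Ta78}.

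We do not determine $\SF(G)$ in general. This is a problem about $\wt K_0(\Z G)$, which for any given group can be solved by the algorithm of Bley--Wilson \cite{BW09}. In particular, the following is left open.

\begin{question}
For which $m$ is there an $r \in \SF(Q_{8m})$ with $\jac{p}{r} = -1$ for some prime $p \mid m$?
\end{question}

\subsection*{Organisation of the paper}
Section \ref{s:adelic} describes $\FF(G)$ and $\SF(G)$ in terms of adelic units. We prove Theorem \ref{thmx:quaternion} in Section \ref{s:quaternion}, and Theorem \ref{thmx:main} and Corollary \ref{cor:Q8p} in Section \ref{s:general}. In Section \ref{s:stablyfree}, we construct stably free Swan modules from units of real quadratic fields and prove Theorem \ref{thmx:rank}. Theorem \ref{thmx:CW} is proved in Section \ref{s:CW}.

\section{Swan modules and adelic units} \label{s:adelic}

The aim of this section is to give criteria for freeness and stable freeness which can be checked on reduced norms. Background is collected in Section \ref{ss:prelim} and the criteria are proved in Section \ref{ss:admissible}. Section \ref{ss:norms} contains a lemma which we use to construct local units.

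\subsection*{Conventions}
We write $N_H$ for the sum of the elements of a subgroup $H \le G$ and $\eps$ for any augmentation map. If $r \in (\Z/|G|)^\times$, then $r$ also denotes its reduction modulo the order of a subgroup or quotient of $G$. Let $\Zh = \prod_p \Z_p$ and $\wh M = \Zh \otimes_\Z M$. A \textit{lift} of $r$ is an element $\rho \in \Zh^\times$ with $\rho \equiv r \bmod |G|$. We use without comment that an element of an order is a unit if and only if its reduced norms are units. An element of a ring with involution is \textit{symmetric} if it is fixed by the involution. Unless stated otherwise, the involution $s \mapsto \bar s$ on the group ring of an abelian group inverts the group elements. The quaternion groups are
\[ Q_{4n} = \langle x,y \mid x^n = y^2, \, yxy^{-1} = x^{-1} \rangle, \qquad n \ge 2. \]

\subsection{Preliminaries on Swan modules} \label{ss:prelim}

The ring $\Z G$ is the pullback of $\Z G/N$ and $\Z$ over $\Z/|G|$. The following facts are standard.

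\begin{lemma} \label{lemma:basic}
Let $G$ be a finite group.
\begin{clist}{(i)}
\item $\FF(G)$ is the image of $\eps \colon (\Z G/N)^\times \to (\Z/|G|)^\times$. In particular, $-1 \in \FF(G)$.
\item $\SF(G) = \{ \det \eps(U) : U \in \GL_k(\Z G/N), \, k \ge 1 \}$.
\item If $r \in \FF(G)$, then $r \in \FF(H)$ for every quotient $H$ of $G$. If $r \in \SF(G)$, then $r \in \SF(H)$ for every quotient and every subgroup $H$ of $G$.
\item $\SF(Q_8) = \{\pm 1\}$.
\end{clist}
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma 6.3]{Sw60}. Part (ii) is the exactness of the Mayer--Vietoris sequence of the pullback, whose boundary map sends $r$ to the class of $(N,r)$ up to sign \cite[\S 53]{CR87}. These give (iii) for quotients. For subgroups, apply Schanuel's lemma to the resolutions $0 \to \Z G \xrightarrow{r} (N,r) \to \Z/r \to 0$ for $G$ and for $H$. Part (iv) is due to Martinet \cite{Ma71} (see also \cite[\S 53]{CR87}).
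\end{proof}

A \textit{component} of $G$ is a simple factor $B$ of $\Q G$. We write $G_B$ for the image of $G$ in $B^\times$, and say that $B$ is \textit{non-trivial} if $G_B \ne 1$. A simple $\Q$-algebra is \textit{definite} if it is a totally definite quaternion algebra over a totally real field. If $B$ is a definite component, then $G_B$ is a finite non-abelian subgroup of the real quaternions. It is therefore a quaternion group, or one of the binary tetrahedral, octahedral and icosahedral groups $\wt T, \wt O, \wt I$.

Let $B$ be a finite-dimensional simple $\Q$-algebra with centre $K$ and reduced norm $\nr$. By the Hasse--Schilling--Maass theorem \cite[Theorem 33.15]{Re75}, $\nr(B^\times)$ consists of the elements of $K^\times$ which are positive at the real places where $B$ ramifies. Write $\SL_1$ for the kernel of $\nr$. The strong approximation theorem says that $\SL_1(B)$ is dense in $\SL_1(\wh B)$ if $B$ is not definite \cite{Kn66}, \cite[\S 51]{CR87}. We use it in the following form.

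\begin{lemma} \label{lemma:approx}
Let $\Lambda$ be an order in a semisimple $\Q$-algebra and let $u \in \wh\Lambda^\times$. For each simple factor $B$, let $u_B \in \wh B^\times$ be the image of $u$. Suppose that $\nr(u_B) \in \nr(B^\times)$ for all $B$, and that $u_B \in B$ for all definite $B$. Then, for each $M \ge 1$, there exists $u' \in \Lambda^\times$ with $u' \equiv u \bmod M\wh\Lambda$.
\end{lemma}

\begin{proof}
If $B$ is not definite, then $u_B \in B^\times \SL_1(\wh B)$. By strong approximation, there is $v_B \in \SL_1(\wh B)$ arbitrarily close to $1$ with $u_Bv_B \in B^\times$. If $B$ is definite, let $v_B = 1$. We can thus arrange that $v = (v_B)$ lies in the open subgroup $\wh\Lambda^\times \cap (1+M\wh\Lambda)$. Then $u' = uv$ lies in $\wh\Lambda^\times \cap \Q\Lambda = \Lambda^\times$.
\end{proof}

\subsection{Admissible units} \label{ss:admissible}

Let $u \in \Zh G^\times$. We say that $u$ is \textit{rational at} a component $B$ if $u_B \in B$, and that $u$ is \textit{admissible} if $\nr(u_B) \in \nr(B^\times)$ for every non-trivial component $B$. For a character $\chi$ of $G$, let $\Det_\chi(u) \in (\Zh \otimes \overline\Q)^\times$ be the determinant of $u$ in a representation affording $\chi$. For irreducible $\chi$, these determinants are the reduced norms and their conjugates. So $u$ is admissible if and only if there exists $\beta \in \Q G^\times$ such that
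\begin{equation} \label{eq:admissible}
\Det_\chi(u) = \eps(u)^{\langle \chi,1 \rangle} \Det_\chi(\beta) \quad \text{for all characters $\chi$ of $G$.}
\end{equation}
The admissible units form a group, and they map to admissible units for each quotient of $G$. By \eqref{eq:admissible}, an admissible unit for a subgroup of $G$ which has augmentation $1$ is admissible for $G$. An admissible unit is rational at every non-trivial commutative component.

\begin{prop} \label{prop:criterion}
Let $r \in (\Z/|G|)^\times$ and let $\rho$ be a lift of $r$. Then $r \in \SF(G)$ if and only if there is an admissible unit with augmentation $\rho$. Furthermore, the following are equivalent:
\begin{clist}{(i)}
\item $r \in \FF(G)$.
\item Some $u \in \Zh G^\times$ with $\eps(u) = \rho$ is rational at every non-trivial component.
\item Some admissible $u \in \Zh G^\times$ with $\eps(u) = \rho$ is rational at every definite component.
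\end{clist}
\end{prop}

\begin{proof}
Let $\Lambda = \Z G/N$, which is an order in the product of the non-trivial components. By the pullback description of $\Z G$, units of $\Zh G$ with augmentation $\rho$ correspond to units of $\wh\Lambda$ with augmentation $r$. Hence (i) implies (ii) by Lemma \ref{lemma:basic}~(i). Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{lemma:approx} with $M = |G|$.

Suppose that $r = \det\eps(U)$ with $U \in \GL_k(\Lambda)$. For each $p$, the ring $\Z_p \otimes \Lambda$ is semilocal, so elementary operations over it reduce $U$ to a matrix $\diag(u_p,1,\dots,1)$. The unit $(u_p) \in \wh\Lambda^\times$ has augmentation $r$ and the same reduced norms as $U$. These lie in $\nr(\GL_k(B)) = \nr(B^\times)$, so we obtain an admissible unit.

Conversely, let $u$ be admissible with $\eps(u) = \rho$. No algebra $M_2(B)$ is definite, so Lemma \ref{lemma:approx} applied to $M_2(\Lambda)$ gives $U \in \GL_2(\Lambda)$ with $U \equiv \diag(u,1) \bmod |G|$. Hence $r \in \SF(G)$ by Lemma \ref{lemma:basic}~(ii).
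\end{proof}

\begin{prop} \label{prop:squares}
If $r \in \SF(G)$, then $r^2 \in \FF(G)$. In particular, if $r \in \SF(G)$ and $r^k \in \FF(G)$ for some odd $k$, then $r \in \FF(G)$.
\end{prop}

\begin{proof}
Let $u$ be admissible with augmentation a lift of $r$, and let $*$ be the anti-involution of $\Zh G$ given by $g \mapsto g^{-1}$. Since $\Det_\chi(u^*) = \Det_{\bar\chi}(u)$, the unit $uu^*$ is admissible. Let $B$ be a definite component. For $g \in G$, the element $\nr(g_B)$ is a totally positive root of unity and so equals $1$. Thus $*$ induces quaternion conjugation on $B$, and $(uu^*)_B = \nr(u_B) \in B$. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Local norms} \label{ss:norms}

Let $\ii = \sqrt{-1}$ and $\Z_p[\ii] = \Z_p \otimes \Z[\ii]$.

\begin{lemma} \label{lemma:norms}
Let $A$ be a cyclic group of odd order. In each of the following cases, a symmetric unit $\nu \in S^\times$ has the form $\gamma\bar\gamma$ with $\gamma \in S^\times$.
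\begin{clist}{(i)}
\item $S = \Z_pA$ with $p$ odd, and $\eps(\nu) = 1$. In this case we can take $\eps(\gamma) = 1$.
\item $S = \Z_p[\ii]A$ with $p$ odd, where $\bar{\ii} = -\ii$.
\item $S = (\Z_2A/N_A)[T]$, where $T$ is a cyclic $2$-group which the involution fixes pointwise or inverts.
\end{clist}
\end{lemma}

\begin{proof}
Let $J$ be the Jacobson radical of $S$, so that $S/J$ is a product of finite fields. On a pair of factors exchanged by the involution, or on a factor where it acts non-trivially, every symmetric unit is a norm. A factor on which it acts trivially does not exist in (ii), since $\ii \ne -\ii$. In such a factor, $A$ has trivial image. This is impossible in (iii), where $N_A = 0$ and $|A|$ is odd, and in (i) it implies that $\nu$ has image $1$. We may therefore assume that $\nu \in 1+J$.

There exists $e \in S$ with $e + \bar e = 1$. Indeed, take $e = 1/2$ in (i) and (ii), and in (iii) write $N_A = 1 + b + \bar b$ and take $e = -b$. If $\nu = 1+s$ with $s \in J^k$, then $\nu \equiv (1+es)\overline{(1+es)} \bmod J^{2k}$. Since $S$ is $J$-adically complete, iterating gives $\gamma$. In (i) we have $\eps(\gamma)^2 = 1$, and we replace $\gamma$ by $-\gamma$ if necessary.
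\end{proof}

\section{Swan modules over quaternion groups} \label{s:quaternion}

The aim of this section is to prove Theorem \ref{thmx:quaternion}. We construct free Swan modules in Section \ref{ss:free} and find an obstruction to freeness in Section \ref{ss:obstruction}. These are combined in Section \ref{ss:quaternion-proof}.

\subsection{Free Swan modules} \label{ss:free}

Let $A$ be a cyclic group of odd order, let $P$ be a $2$-group and let $P_0 \le P$ have index two. We write $A \rtimes_{P_0} P$ for the semidirect product in which $P_0$ acts trivially on $A$ and the other elements of $P$ act by inversion. Let $\phi$ be the ring automorphism of $\Zh A$ induced by $a \mapsto a^2$ on $A$. The ring $\Z_2A$ is a product of rings of integers of unramified extensions of $\Q_2$, and $\phi$ induces the Frobenius automorphism of each factor.

The first construction will be used again in Section \ref{s:general}.

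\begin{lemma} \label{lemma:dihedral}
Let $H = A \rtimes_{P_0} P$. Let $\nu \in \Zh A^\times$ be symmetric and rational at every non-trivial component of $A$. If $\nu \equiv 1 \bmod |P_0|\Zh A$ and $\eps(\nu) \equiv 1 \bmod |P|$, then the class of $\eps(\nu)$ lies in $\FF(H)$.
\end{lemma}

\begin{proof}
The element $(\nu-1)/|P_0|$ is symmetric and has even augmentation. Since $|A|$ is odd, it equals $b + \bar b$ for some $b \in \Zh A$. Let
\[ u = 1 + bN_P \in \Zh H. \]
The element $\nu$ is central in $\Zh H$, and $N_PbN_P = |P_0|(b+\bar b)N_P = (\nu-1)N_P$. It follows that $u$ is a unit with inverse $1 - \nu^{-1}bN_P$. We have $\eps(u) = 1 + |P|\eps(b) = \eps(\nu)$.

The element $N_P$ acts as zero in every irreducible representation other than the constituents of $\Ind_P^H 1$. The non-trivial constituents are the two-dimensional representations of the dihedral group $H/P_0$, which are induced from the characters $\chi \ne 1$ of $A$. In such a representation, $N_P$ has rank one and $bN_P$ has trace $|P_0|\chi(b+\bar b)$. So the corresponding component is a matrix algebra over its centre, and the determinant of $u$ is $\chi(\nu)$, which lies in that centre. Hence $u$ is admissible and equals $1$ at every definite component. The result follows from Proposition \ref{prop:criterion}.
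\end{proof}

For a positive odd integer $s = 2k+1$, let $\xi_s(x) = x^{-k} + \dots + x^{k}$. If $\zeta \ne 1$ is a root of unity of order coprime to $s$, then $\xi_s(\zeta) = \zeta^{-k}(\zeta^s-1)/(\zeta-1)$ is a unit. The element $w$ in the next proof is the unit for dihedral groups from \cite[Exercise 53.3]{CR87} and \cite[Lemma 2.6]{HN25}.

\begin{lemma} \label{lemma:square-unit}
If $n \ge 2$ and $s \in (\Z/4n)^\times$, then $s^2 \in \FF(Q_{4n})$.
\end{lemma}

\begin{proof}
Write $s = 2k+1$ with $k \ge 1$, and let $a = 1 + x + \dots + x^k$ and $b = 1 + x + \dots + x^{k-1}$. Then $a\bar a - b\bar b = \xi_s(x)$. The element
\[ v = \xi_s(x) + (1+x^n)(b\bar b + aby) \in \Z Q_{4n} \]
has augmentation $s + 2k^2 + 2k(k+1) = s^2$. It suffices to show that its determinant is a unit in each non-trivial irreducible representation, since $v$ is then a unit modulo $N$.

If $x^n$ acts as $-1$, then $v$ acts as $\xi_s(x)$, whose eigenvalues are units. If $x^n$ acts as $1$, then $v$ acts as $a\bar a + b\bar b + 2aby = ww^*$, where $w = a+by$. In the one-dimensional case, $w$ and $w^*$ act as $\pm 1$. In the two-dimensional case, they have determinant $\xi_s(\zeta)$, where $\zeta \ne \pm 1$ is an eigenvalue of $x$.
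\end{proof}

\subsection{An obstruction to freeness} \label{ss:obstruction}

Let $n$ be even and let $S = \Z[x]/(x^n+1)$, so that $\Z Q_{4n}/(x^n+1) = S \oplus Sy$. The following is an analogue of \cite[Lemma 7.5]{MOV83} for this ring.

\begin{lemma} \label{lemma:definite-units}
If $a + by \in S \oplus Sy$ is a unit, then $a = 0$ or $b = 0$. If $a \in S^\times$, then $\bar a = x^{2j}a$ for some $j$.
\end{lemma}

\begin{proof}
For $c = \sum_{j=0}^{n-1} c_jx^j \in S$, summing over the complex roots $\zeta$ of $x^n+1$ gives
\[ \sum_\zeta c(\zeta) = nc_0, \qquad \sum_\zeta |c(\zeta)|^2 = n\sum_j c_j^2. \]
Right multiplication by $a+by$ on the left $S$-module $S \oplus Sy$ has determinant $a\bar a + b\bar b$, which is therefore a unit. The element $c = a\bar a/(a\bar a + b\bar b) \in S$ has $0 \le c(\zeta) \le 1$ for all $\zeta$. By the first formula, $c = 0$ or $c = 1$. Hence $a = 0$ or $b = 0$.

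If $a \in S^\times$, then the second formula applied to $\bar a/a$ shows that $\bar a/a = \pm x^k$. Since $x^n = -1$, we may take the sign to be positive. As $n$ is even, $S$ maps onto $\F_2[x]/(x^2-1)$, where the involution is trivial. Hence $k$ is even.
\end{proof}

\begin{prop} \label{prop:obstruction}
If $n$ is even and $r \in \FF(Q_{4n})$, then $r$ or $-r$ is a square modulo $4n$.
\end{prop}

\begin{proof}
Let $u = a+by$, with $a, b \in \Z\langle x \rangle$, be a unit modulo $N$ whose augmentation represents $r$. After multiplying by $y$ if necessary, Lemma \ref{lemma:definite-units} gives $b = (1+x^n)b'$ for some $b'$, and $\bar a \equiv x^{2j}a \bmod (x^n+1)$ for some $j$. Consider the symmetric element
\[ \nu = a\bar a - b\bar b = a\bar a - 4b'\bar b' \in \Z[x]/(x^n-1). \]
Since $x^n - 1 \equiv x^n+1 \bmod 2$, we have $\nu \equiv x^{2j}a^2 \equiv x^{2j}a(x^2) \bmod 2$. So $\nu = \nu_0 + 2\nu_1$, where $\nu_0$ involves only even powers of $x$, $\nu_1$ involves only odd powers, and both are symmetric. For $\zeta^n = 1$, let
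\[ \eta(\zeta) = \nu(\zeta)\nu(-\zeta) = \nu_0(\zeta)^2 - 4\nu_1(\zeta)^2. \]

The integer $\eta(1)$ is the product of the values at $u$ of the four linear characters of $Q_{4n}$, so $\eta(1) = \pm\eps(u)$. We claim that $\eta(1)$ is a square modulo $4n$. The integers $a(\pm 1)$ are odd and $b'(1) \equiv b'(-1) \bmod 2$. Hence $\nu(1) \equiv \nu(-1) \bmod 8$, and so $\eta(1) \equiv 1 \bmod 8$.

Now let $p \mid n$ be an odd prime and let $\zeta$ be a primitive $p$th root of unity. The numbers $\nu(\pm\zeta)$ are determinants of $u$ in non-trivial irreducible representations, so $\eta(\zeta)$ is a unit of $\Z[\zeta+\zeta^{-1}]$. It is congruent to $\nu_0(\zeta)^2$ modulo $4$ in this ring. Its norm to $\Z$ is therefore a square modulo $4$, and so is equal to $1$. Each conjugate of $\eta(\zeta)$ is congruent to $\eta(1)$ modulo $1-\zeta$, which gives $\eta(1)^{(p-1)/2} \equiv 1 \bmod p$. Thus $\eta(1)$ is a square modulo $p$, and the claim follows.
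\end{proof}

\subsection{Proof of Theorem \ref{thmx:quaternion}} \label{ss:quaternion-proof}

For $n$ even, the result follows from Lemma \ref{lemma:square-unit} and Proposition \ref{prop:obstruction}, since $-1 \in \FF(Q_{4n})$.

Let $n$ be odd. Then $Q_{4n} = A \rtimes_{P_0} P$, where $A = \langle x^2 \rangle$, $P = \langle y \rangle$ and $P_0 = \langle y^2 \rangle$. It suffices to treat a class represented by a positive integer $r \equiv 1 \bmod 4$. Let $\rho$ be a lift of this class. The element $\xi_r(x^2)$ is a unit of $\Z A/N_A$ with augmentation $r$, so adding a $\Zh$-multiple of $N_A$ gives a symmetric unit $\xi \in \Zh A^\times$ with $\eps(\xi) = \rho$. Since $\xi^2 \equiv \phi(\xi) \bmod 2$, the unit $\nu = \xi^2\phi(\xi)^{-1}$ satisfies the hypotheses of Lemma \ref{lemma:dihedral}. As $\eps(\nu) = \rho$, we obtain $r \in \FF(Q_{4n})$. \qed

\medskip

For a positive odd integer $r$, choose the sign so that $r^* = \pm r \equiv 1 \bmod 4$. By quadratic reciprocity, $\jac{p}{r} = \jac{r^*}{p}$ for odd primes $p \nmid r$. The even case of Theorem \ref{thmx:quaternion} can therefore be written as
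\begin{equation} \label{eq:jacobi}
\FF(Q_{8m}) = \{ r : r \equiv \pm 1 \bmod 8, \text{ and } \jac{p}{r} = 1 \text{ for all odd primes } p \mid m \}.
\end{equation}

\section{Swan modules over arbitrary finite groups} \label{s:general}

The aim of this section is to prove Theorem \ref{thmx:main}. We treat $2$-groups in Section \ref{ss:2-groups}, the groups $A \rtimes_{P_0} P$ in Section \ref{ss:semidirect}, and $2$-hyperelementary groups in Section \ref{ss:hyper}. The proof is completed in Section \ref{ss:main-proof}.

\subsection{Preliminaries on $2$-groups} \label{ss:2-groups}

Let $t(P)$ be the number of involutions in a finite $2$-group $P$. By theorems of Alperin--Feit--Thompson \cite[Theorem 4.9]{Is76} and Taussky \cite[III.11.9]{Hu67}, we have $t(P) \equiv 3 \bmod 4$ unless $P$ is cyclic, dihedral, semidihedral or quaternion. Every proper quotient of a dihedral, semidihedral or quaternion $2$-group is generated by involutions. In particular, it is neither cyclic of order four nor quaternion.

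Let $R$ be the ring of integers of a finite unramified extension of $\Q_2$, with Frobenius automorphism $\phi$. The ring $RP$ is local, with maximal ideal $J$ say. For $v \in 1+J$, write $\log v = \sum_g \ell_g g \in R[\frac12]P$. The integral logarithm theorem of Oliver and Taylor \cite[Theorem 6.2]{Ol88} states that the coefficients of
\[ \sum_g \ell_g g - \frac12 \sum_g \phi(\ell_g)g^2, \]
summed over any conjugacy class, lie in $R$. For the class of the identity, this says that
\begin{equation} \label{eq:log}
\ell_1 - \frac12 \sum_{g^2 = 1} \phi(\ell_g) \in R.
\end{equation}

For $v \in \GL_k(RP)$ and $T \le P$, let $\Delta_T(v) \in R^\times$ be the determinant of $v$ acting on $R[P/T]^k$. We abbreviate $\Delta_{\langle s \rangle}$ to $\Delta_s$.

\begin{lemma} \label{lemma:congruence}
Suppose that $t = t(P) \equiv 3 \bmod 4$, and let $v \in \GL_k(RP)$. Then
\[ \Delta(v) := \Delta_1(v) \cdot \phi\Bigl( \Delta_1(v)^{(t-1)/2} \prod_s \Delta_s(v)^{-1} \Bigr) \equiv 1 \bmod |P|R, \]
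where $s$ runs over the involutions of $P$.
\end{lemma}

\begin{proof}
Since $RP$ is local and $\Delta_T$ is trivial on elementary matrices, we may assume that $k = 1$. The virtual character
\[ \theta = \sum_s \Ind_{\langle s \rangle}^P 1 - \frac{t-1}{2}\Ind_1^P 1 \]
has $\theta(g) = |P|/2$ if $g^2 = 1$, and $\theta(g) = 0$ otherwise. If $v \in R^\times$ is a root of unity of odd order, then $\Delta(v) = v^{|P|}\phi(v)^{-|P|/2} = 1$. So we may assume that $v \in 1+J$. Then $\Delta(v) \in 1+2R$ and, since the logarithm of a determinant is the trace of the logarithm, \eqref{eq:log} gives
\[ \log\Delta(v) = |P|\ell_1 - \frac{|P|}{2}\sum_{g^2=1}\phi(\ell_g) \in |P|R. \]
As $|P| \ge 4$ and the kernel of $\log$ on $1+2R$ is $\{\pm 1\}$, it follows that $\Delta(v) \equiv \pm 1 \bmod |P|R$. Since $-1$ is not a square in $R/4R$, it remains to show that $\Delta(v)$ is a square modulo $4$.

We first show that $\Delta_1(v)$ is a square modulo $4$ for every non-cyclic $2$-group. Such a group contains $C_2 \times C_2$ or $Q_8$. By viewing $v$ as a matrix over the group ring of this subgroup and again reducing to $k = 1$, we need only consider these two groups. For $C_2 \times C_2$, the element with coefficients $a,b,c,d$ has
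\[ \Delta_1 = (a^2+b^2-c^2-d^2)^2 - 4(ab-cd)^2. \]
For $Q_8$, the determinant $\Delta_1$ is the product of the one for the quotient $C_2 \times C_2$ and the square of the quaternion norm.

It remains to consider $\prod_s \Delta_s(v)$. Conjugate involutions give equal factors and non-central classes have even size, so the non-central involutions contribute a square. If $s$ is central and $P/\langle s \rangle$ is non-cyclic, then $\Delta_s(v)$ is a square modulo $4$ by the previous paragraph. Finally, suppose that $P/\langle s \rangle$ is cyclic for some central $s$. Then $P$ is abelian and its involutions generate a subgroup $V \cong C_2 \times C_2$. Comparing characters gives $\prod_s \Delta_s(v) = \Delta_1(v)\Delta_V(v)^2$, which is again a square modulo $4$.
\end{proof}

The next result is known, its second part being due to Taylor \cite{Ta78}. We include the short deduction.

\begin{lemma} \label{lemma:2-groups}
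If $P$ is a $2$-group, then $\SF(P) = \FF(P)$. If $t(P) \equiv 3 \bmod 4$, then $\SF(P) = \{\pm 1\}$.
\end{lemma}

\begin{proof}
Suppose that $t = t(P) \equiv 3 \bmod 4$, and let $u$ be admissible with $\eps(u) = \rho$. By \eqref{eq:admissible} and the fact that $\Zh^\times \cap \Q = \{\pm 1\}$, the determinant of $u$ on $\Zh[P/T]$ is $\pm\rho$ for every $T \le P$. Lemma \ref{lemma:congruence} with $R = \Z_2$ gives $\rho^{(1-t)/2} \equiv \pm 1 \bmod |P|$. The exponent is odd, so $\rho \equiv \pm 1 \bmod |P|$.

If $P$ is quaternion, then $\SF(P) = \FF(P)$ by Lemma \ref{lemma:basic}~(iii),~(iv) and \eqref{eq:jacobi}. In the remaining cases $P$ has no definite component, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Weak cancellation for the groups $A \rtimes_{P_0} P$} \label{ss:semidirect}

We now establish the weak cancellation property in two cases.

\begin{prop} \label{prop:generic}
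Let $H = A \rtimes_{P_0} P$. Suppose that $t = t(P) \equiv 3 \bmod 4$ and that every involution of $P$ lies in $P_0$. Then $\SF(H) = \FF(H)$.
\end{prop}

\begin{proof}
Let $r \in \SF(H)$. By Lemma \ref{lemma:2-groups}, after changing sign we may assume that $r \equiv 1 \bmod |P|$. Let $u$ be admissible with $\eps(u) = \rho$ a lift of $r$.

Each subgroup $T \le P_0$ commutes with $A$, so $\Zh[H/T]$ is a free right $\Zh A$-module on which $u$ acts from the left. Let $f_T \in \Zh A^\times$ be the determinant of this action. For a character $\chi$ of $A$, we have
\[ \chi(f_T) = \Det_{\psi}(u), \qquad \psi = \Ind_{A \times T}^H(\chi \otimes 1). \]
The multiplicity $\langle \psi,1 \rangle$ is $1$ if $\chi = 1$ and $0$ otherwise. By \eqref{eq:admissible}, $f_T$ is rational at every non-trivial component of $A$, and $\eps(f_T) = \pm\rho$. Conjugating $\chi \otimes 1$ by an element $y \in P \setminus P_0$ shows that $\overline{f_T} = f_{yTy^{-1}}$. Define
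\[ \nu = f_1 \cdot \phi\Bigl( f_1^{(t-1)/2}\prod_s f_{\langle s \rangle}^{-1} \Bigr) \in \Zh A^\times, \]
where $s$ runs over the $t$ involutions of $P_0$. Then $\nu$ is symmetric, it is rational at every non-trivial component of $A$, and $\eps(\nu) = \pm\rho^{(1-t)/2}$.

Let $R$ be a local factor of $\Z_2A$. The right $RP_0$-module $\Z_2H \otimes_{\Z_2A} R$ is free of rank two, and $u$ acts on it by some $v \in \GL_2(RP_0)$. The image of $f_T$ in $R$ is $\Delta_T(v)$, so the image of $\nu$ is $\Delta(v)$. Lemma \ref{lemma:congruence} for the group $P_0$ now gives $\nu \equiv 1 \bmod |P_0|\Zh A$. Since $|P_0| \ge 4$ and $\rho \equiv 1 \bmod |P|$, the sign in $\eps(\nu)$ is positive and $\eps(\nu) \equiv 1 \bmod |P|$. By Lemma \ref{lemma:dihedral}, we have $r^{(1-t)/2} \in \FF(H)$. The exponent is odd, so $r \in \FF(H)$ by Proposition \ref{prop:squares}.
\end{proof}

\begin{prop} \label{prop:cyclic}
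Let $H = A \rtimes_{P_0} P$, where $P$ is cyclic of order at least four. Then $\SF(H) = \FF(H)$.
\end{prop}

\begin{proof}
Let $P = \langle y \rangle$ and $z = y^2$. Equip $S = \Zh[A \times \langle z \rangle]$ with the involution which inverts $A$ and fixes $z$. Then $\Zh H = S \oplus Sy$, and the map $D(a+by) = a\bar a - zb\bar b$ is multiplicative. The non-linear irreducible representations of $H$ are induced from the characters $\omega$ of $A \times \langle z \rangle$ which are non-trivial on $A$, and the determinant in such a representation is $\omega \circ D$. For a definite component we must have $\omega(z) = -1$, since otherwise the centre is not real or the image of $H$ is dihedral.

Let $u$ be admissible, and let $\lambda$ be the linear character with $\lambda(y) = \ii$. Then $\lambda(u) \in \Z[\ii]^\times$, so after multiplying $u$ by a power of $y$ we may assume that $\lambda(u) = 1$. Let $\nu \in \Zh A^\times$ be the image of $D(u)$ under $z \mapsto -1$. It is symmetric with $\eps(\nu) = 1$. Since $u$ is admissible, $\chi(\nu)$ is a totally positive element of the real subfield of $\Q(\chi)$ for each character $\chi \ne 1$ of $A$. We regard $\nu$ as an element of $S$, and construct $v = (v_p) \in \Zh H^\times$ such that:
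\begin{clist}{(a)}
\item $v \equiv u \bmod (z+1)$;
\item $v$ has determinant $\omega(\nu)$ in the representation induced from $\omega$, for each $\omega$ as above, and every linear character takes the value $1$ at $v$.
\end{clist}

Let $p$ be odd. Then $\Z_pH = \Z_pH/(z+1) \times \Lambda$ for some ring $\Lambda$. By Lemma \ref{lemma:norms}~(i), there is $\gamma \in \Z_pA^\times$ with $\gamma\bar\gamma = \nu$ and $\eps(\gamma) = 1$. Take $v_p$ to be $u$ in the first factor and $\gamma$ in the second.

For $p = 2$, we have $\Z_2H = \Z_2P \times \Z_2H/(N_A)$. By Lemma \ref{lemma:norms}~(iii), there is a unit $\gamma$ of $(\Z_2A/N_A)[\langle z \rangle]$ with $\gamma\bar\gamma = \nu D(u)^{-1}$. Its image $\gamma_0 \in \Z_2A/N_A$ under $z \mapsto -1$ satisfies $\gamma_0\bar\gamma_0 = 1$. Replacing $\gamma$ by $\gamma\gamma_0^{-1}$, we may assume that $\gamma \equiv 1 \bmod (z+1)$. Take $v_2 = (1,\gamma u)$. Then (a) and (b) hold, using that $\lambda(u) = 1$.

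By (b), $v$ is admissible with $\eps(v) = 1$. By (a), the admissible unit $uv^{-1}$ equals $1$ at every definite component. It has the same augmentation as $u$, so the result follows from Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Hyperelementary groups} \label{ss:hyper}

A group is \textit{$2$-hyperelementary} if it has the form $H = C \rtimes P$, where $C$ is cyclic of odd order and $P$ is a $2$-group. This class is closed under quotients and does not contain $\wt T$, $\wt O$ or $\wt I$. Hence $H_B$ is a quaternion group for each definite component $B$ of $H$.

\begin{prop} \label{prop:hyper}
Let $H$ be $2$-hyperelementary, let $r \in \SF(H)$ and let $\rho$ be a lift of $r$. Then there is an admissible unit $u \in \Zh H^\times$ with $\eps(u) = \rho$ which is rational at every definite component $B$ such that $r \in \FF(H_B)$.
\end{prop}

\begin{proof}
Write $H = C \rtimes P$, and call a definite component $B$ \textit{good} if $r \in \FF(H_B)$. We first find retracts of $H$ which account for all the good components.

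Suppose that $B$ is good, that $H_B = Q_{4n}$, and that an odd prime $p$ divides $n$. The elements of $P$ which map into $\langle x \rangle \le Q_{4n}$ form a subgroup $P_0$ of index two. An automorphism of $2$-power order of a cyclic $p$-group is determined by its action on any non-trivial quotient. So $P_0$ centralises the Sylow $p$-subgroup of $C$, and $P \setminus P_0$ inverts it. For each subgroup $P_0 \le P$ of index two, let $A(P_0)$ be the product of the Sylow subgroups of $C$ which arise together with $P_0$ in this way. The groups $A(P_0)$ have pairwise coprime orders.

Let $H_0 = P$, and let $H_1, \dots, H_\ell$ be the subgroups $A(P_0) \rtimes_{P_0} P$ with $A(P_0) \ne 1$. Killing the other Sylow subgroups of $C$ defines retractions $\pi_j \colon H \to H_j$, and $\pi_j\pi_k = \pi_0$ for $j \ne k$. For each good $B$, the map $H \to H_B$ factors through some $\pi_j$.

We claim that $r \in \FF(H_j)$ for all $j$. We have $r \in \SF(H_j)$, so the case $j = 0$ is Lemma \ref{lemma:2-groups}. Let $H_j = A(P_0) \rtimes_{P_0} P$ with $j \ge 1$. The elements of $P \setminus P_0$ map to elements of order four in some $Q_{4n}$, so every involution of $P$ lies in $P_0$. Moreover, $P$ maps onto a Sylow $2$-subgroup of $Q_{4n}$, which is cyclic of order four or quaternion. Hence $P$ is not dihedral or semidihedral. If $P$ is not quaternion, the claim follows from Propositions \ref{prop:generic} and \ref{prop:cyclic}. If $P$ is quaternion, then it embeds in $H_B$ for each good $B$, so $8$ divides $|H_B|$. In this case $P_0$ is cyclic and $H_j$ is a quaternion group. Every odd prime dividing $|H_j|$ divides $|H_B|$ for some good $B$, so the claim follows by applying \eqref{eq:jacobi} to the groups $H_B$ and then to $H_j$.

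By Proposition \ref{prop:criterion}, there are units $v_j \in \Zh H_j^\times$ with augmentation $\rho$ which are rational at all non-trivial components of $H_j$. There is also an admissible $u \in \Zh H^\times$ with $\eps(u) = \rho$. We modify $u$ successively for $k = 0, \dots, \ell$. Suppose that $\pi_j(u)$ is rational at all non-trivial components of $H_j$ for each $j < k$, and let
\[ w = \pi_k(u)^{-1}v_k \in \Zh H_k^\times. \]
This is admissible for $H_k$ and has augmentation $1$, so it is admissible for $H$. Thus $uw$ is admissible with augmentation $\rho$, and $\pi_k(uw) = v_k$. For $j<k$, the unit $\pi_j(w) = \pi_0(u)^{-1}\pi_0(v_k)$ has augmentation $1$ and is rational at every non-trivial component of $P$. It therefore lies in $\Q P$, and so $\pi_j(uw)$ is still rational at all non-trivial components of $H_j$. We replace $u$ by $uw$ and continue. After the last step, $u$ is rational at every good component.
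\end{proof}

\subsection{Proof of Theorem \ref{thmx:main}} \label{ss:main-proof}

The conditions are necessary by Lemma \ref{lemma:basic}~(iii) and \eqref{eq:jacobi}. Conversely, let $r \in \SF(G)$ satisfy $\jac{p}{r} = 1$ for all $p \in \Pi(G)$, and let $\rho$ be a lift of $r$.

We first check that $r \in \FF(Q_{4n})$ whenever $B$ is a definite component of $G$ and $Q_{4n} \le G_B$. For $n$ odd, this holds by Theorem \ref{thmx:quaternion}. Let $n$ be even. Then $Q_8 \le G_B$, so $r \equiv \pm 1 \bmod 8$ by Lemma \ref{lemma:basic}. If an odd prime $p$ divides $n$, then $G_B$ has an element of order $4p \ge 12$ and so is not $\wt T$, $\wt O$ or $\wt I$. Hence $G_B$ is a quaternion group of order divisible by $8p$, and $p \in \Pi(G)$. So $r \in \FF(Q_{4n})$ by \eqref{eq:jacobi}.

By Solomon's induction theorem \cite[Theorem 8.10]{Is76}, there are $2$-hyperelementary subgroups $H_j \le G$, integers $e_j$ and an odd integer $k$ such that $\sum_j e_j\Ind_{H_j}^G 1 = k \cdot 1$. By Frobenius reciprocity,
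\begin{equation} \label{eq:solomon}
\sum_j e_j\langle \chi|_{H_j},1 \rangle = k\langle \chi,1 \rangle \quad \text{for all characters $\chi$ of $G$.}
\end{equation}
We have $r \in \SF(H_j)$ for each $j$. Let $u_j \in \Zh H_j^\times$ be the unit with augmentation $\rho$ given by Proposition \ref{prop:hyper}, and let
\[ u = \prod_j u_j^{e_j} \in \Zh G^\times, \]
with the factors in any order. By \eqref{eq:admissible} and \eqref{eq:solomon}, we have $\eps(u) = \rho^k$ and $u$ is admissible for $G$.

Let $B$ be a definite component of $G$ and let $\chi$ be an irreducible character belonging to $B$. If $H_j$ has trivial image in $B^\times$, then $(u_j)_B$ is the central element $\rho$, and $\langle \chi|_{H_j},1 \rangle = 2$. Suppose instead that the image is non-trivial. Since $B$ is a division algebra, we have $\langle \chi|_{H_j},1 \rangle = 0$, and the image of $\Q H_j$ in $B$ is a non-trivial component $B'$ of $H_j$. Either $B'$ is a field, or it is definite and $(H_j)_{B'}$ is a quaternion subgroup of $G_B$. In both cases $u_j$ is rational at $B'$, in the second case by the check above. Hence $(u_j)_B \in B^\times$.

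By \eqref{eq:solomon}, the sum of the $e_j$ over those $j$ for which $H_j$ has trivial image is zero. So the powers of $\rho$ cancel and $u_B \in B^\times$. Proposition \ref{prop:criterion} now gives $r^k \in \FF(G)$, and hence $r \in \FF(G)$ by Proposition \ref{prop:squares}. \qed

\begin{proof}[Proof of Corollary \ref{cor:Q8p}]
By \cite[Theorem 3.5]{BM83} (see also \cite[Proposition 2.3]{HN25}), $\SF(Q_{8p})$ has index two in $(\Z/8p)^\times$ if $p \equiv 7 \bmod 8$, or if $p \equiv 1 \bmod 8$ and $\ord_p(2)$ is odd. Otherwise it has index four. The first two cases together are exactly those in which $\ord_p(2)$ is odd. By \eqref{eq:jacobi}, $\FF(Q_{8p})$ always has index four, which proves the first statement.

If $G$ fails the weak cancellation property, then Theorem \ref{thmx:main} gives $r \in \SF(G)$ and $p \in \Pi(G)$ with $\jac{p}{r} = -1$. Since $Q_{8p}$ is a subgroup of a quotient of $G$, we have $r \in \SF(Q_{8p}) \setminus \FF(Q_{8p})$, and so $\ord_p(2)$ is odd. In particular $p \ge 7$. Hence $|G| \ge 56$, with equality only if $G \cong Q_{56}$.
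\end{proof}

\section{Constructing stably free Swan modules} \label{s:stablyfree}

The aim of this section is to prove Theorem \ref{thmx:rank}. In Section \ref{ss:quadratic}, we find units of real quadratic fields with prescribed residues. These are glued to units of group rings in Section \ref{ss:gluing}, and used to construct admissible units in Section \ref{ss:rank-proof}.

\subsection*{Conventions}
Let $p_1, \dots, p_d$ and $m$ be as in Theorem \ref{thmx:rank}. A congruence between algebraic integers modulo $\pp_\ell$ means a congruence modulo every prime above $p_\ell$.

\subsection{Preliminaries on quadratic units} \label{ss:quadratic}

We use the classical fact, going back to Legendre, that the equations
\[ X^2 - p_kY^2 = 2 \qquad \text{and} \qquad p_jX^2 - p_kY^2 = 1 \quad (j<k) \]
have integer solutions. To see this, take the least positive solution of $T^2 - DU^2 = 1$, where $D = p_k$ or $p_jp_k$, and factor $(T+1)(T-1) = DU^2$. If $T$ is odd, we obtain $D_1X^2 - D_2Y^2 = 1$ with $D_1D_2 = D$. Here $D_1 \ne 1$ by minimality, $D_1 \ne D$ since $\jac{-1}{p_k} = -1$, and $(D_1,D_2) \ne (p_k,p_j)$ since $\jac{p_k}{p_j} = -1$. For $D = p_jp_k \equiv 1 \bmod 4$, the integer $T$ is odd, and so the second equation is soluble. For $D = p_k$, it follows that $T$ is even and so $X^2 - p_kY^2 = \pm 2$ is soluble. The sign is positive since $\jac{-2}{p_k} = -1$.

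\begin{lemma} \label{lemma:quadratic}
There are totally positive units $\delta_k \in \Z[\sqrt{p_k}]$ for all $k$, and $\delta_{jk} \in \Z[\sqrt{p_jp_k}]$ for all $j<k$, such that:
\begin{clist}{(i)}
\item $\delta_k \equiv \sqrt{p_k} \bmod 2$, and $\delta_k \equiv 1 \bmod \pp_\ell$ for $\ell \ge k$.
\item $\delta_{jk} \equiv -1 \bmod 4$, $\delta_{jk} \equiv -1 \bmod \pp_\ell$ for $\ell \le j$, and $\delta_{jk} \equiv 1 \bmod \pp_\ell$ for $\ell \ge k$.
\end{clist}
\end{lemma}

\begin{proof}
Let $e = \prod_\ell (p_\ell-1)/2$. This is odd, and the $e$th power of any non-zero square in $\F_{p_\ell}$ is $1$.

(i) In a solution of the first equation, $X$ and $Y$ are odd. The totally positive unit
\[ \delta = \tfrac12(X+Y\sqrt{p_k})^2 = 1 + p_kY^2 + XY\sqrt{p_k} \]
is congruent to $\sqrt{p_k}$ modulo $2$ and to $1$ modulo $\pp_k$. For $\ell > k$, both $2$ and $p_k$ are squares modulo $p_\ell$, so $\delta$ reduces to a square in $\F_{p_\ell}$ at each prime above $p_\ell$. Take $\delta_k = \delta^e$.

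(ii) In a solution of the second equation, $X$ is even. The totally positive unit
\[ \delta = (X\sqrt{p_j} + Y\sqrt{p_k})^2 = -1 + 2p_jX^2 + 2XY\sqrt{p_jp_k} = 1 + 2p_kY^2 + 2XY\sqrt{p_jp_k} \]
is congruent to $-1$ modulo $4$ and modulo $\pp_j$, and to $1$ modulo $\pp_k$. For $\ell > k$, both $p_j$ and $p_k$ are squares modulo $p_\ell$, so $\delta$ reduces to a square in $\F_{p_\ell}$. For $\ell < j$, both $-p_j$ and $-p_k$ are squares modulo $p_\ell$, so $-\delta$ reduces to a square in $\F_{p_\ell}$. Take $\delta_{jk} = \delta^e$.
\end{proof}

\subsection{Units of group rings} \label{ss:gluing}

Let $A = \langle a_1 \rangle \times \dots \times \langle a_d \rangle$, where $a_k$ has order $p_k$. For a character $\chi$ of $A$, let $I(\chi) = \{ k : \chi(a_k) \ne 1 \}$. For $k \in I(\chi)$, the Gauss sum $g_k(\chi) = \sum_{s=1}^{p_k-1} \jac{s}{p_k}\chi(a_k)^s$ satisfies $g_k(\chi)^2 = -p_k$ and $g_k(\chi) \equiv 1 \bmod 2$. For $j, k \in I(\chi)$, let $\delta_k(\chi)$ and $\delta_{jk}(\chi)$ be the images of $\delta_k$ and $\delta_{jk}$ under
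\[ \sqrt{p_k} \mapsto \ii\, g_k(\chi), \qquad \sqrt{p_jp_k} \mapsto g_j(\chi)g_k(\chi). \]
By Lemma \ref{lemma:quadratic}~(i), we have $\delta_k(\chi) \equiv \ii \bmod 2$.

Fix an integer $c$ with $0 \le c < d$. Let $\rho = \rho^{(c)} \in \Zh^\times$ be equal to $-1$ at the primes $p_{c+1}, \dots, p_d$ and to $1$ at all other primes. Set $\nu(1) = \rho$ and $\mu(1) = 1$. For $\chi \ne 1$, put $j = \min I(\chi)$ and $k = \max I(\chi)$, and set
\[
(\nu(\chi),\mu(\chi)) =
\begin{cases}
(1,1), & \text{if $k \le c$,} \\
(\delta_{jk}(\chi),\delta_k(\chi)), & \text{if $j \le c < k$,} \\
(-1,\delta_k(\chi)), & \text{if $c < j$.}
\end{cases}
\]
These functions are Galois equivariant over $\Q$ and $\Q(\ii)$ respectively. They are therefore the character values of elements $\nu \in \wh{\Q A}$ and $\mu \in \Q(\ii)A$. Both elements are symmetric, since the values at $\chi \ne 1$ are real.

\begin{lemma} \label{lemma:gluing}
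We have $\nu \in \Zh A^\times$ and $\mu \in \Z[\ii]A^\times$.
\end{lemma}

\begin{proof}
Both elements are units of the maximal orders, which agree with the group rings at all primes not dividing $m$. Let $p = p_\ell$ and write $A = A' \times \langle a_\ell \rangle$. The ring $R = \Z_pA'$, or $R = \Z_p[\ii]A'$, is a product of unramified extensions of $\Z_p$, and $R[\langle a_\ell \rangle]$ is the pullback of $R$ and $R[\zeta_p]$ over $R/pR$. It therefore suffices to show that
\[ \nu(\chi) \equiv \nu(\chi'), \qquad \mu(\chi) \equiv \mu(\chi') \bmod \pp_\ell \]
whenever $\ell \in I(\chi)$, where $\chi'$ agrees with $\chi$ on $A'$ and $\chi'(a_\ell) = 1$. Here $\nu(1)$ stands for the $p$-component of $\rho$. Let $j = \min I(\chi)$ and $k = \max I(\chi)$.

If $\ell \ne k$, then $\mu(\chi) = \mu(\chi')$. If $\ell = k$, then both are congruent to $1$ by Lemma \ref{lemma:quadratic}~(i).

If $k \le c$, if $c<j$, or if $j < \ell < k$, then $\nu(\chi) = \nu(\chi')$. This leaves the cases where $j \le c < k$ and $\ell \in \{j,k\}$, for which we use Lemma \ref{lemma:quadratic}~(ii). If $\ell = j$, then $\nu(\chi')$ is $-1$ or $\delta_{j'k}(\chi')$ with $j' > \ell$, so both values are congruent to $-1$. If $\ell = k$, then $\nu(\chi')$ is $1$ or $\delta_{jk'}(\chi')$ with $k' < \ell$, so both values are congruent to $1$.
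\end{proof}

\subsection{Proof of Theorem \ref{thmx:rank}} \label{ss:rank-proof}

Let $G = Q_{8m}$ and write $\langle x \rangle = A \times \langle w \rangle$, where $w$ has order four. Fix $c$, and let $\rho$, $\nu$ and $\mu$ be as above. We construct a unit $u = (u_p) \in \Zh G^\times$.

For $p$ odd, we have
\[ \Z_pG = \Z_pG/(w-1) \times \Z_pG/(w+1) \times \Z_pG/(w^2+1). \]
In the first factor, $y^2 = 1$ and $\nu$ is central. The third factor is $S \oplus Sy$ with $S = \Z_p[\ii]A$, and Lemma \ref{lemma:norms}~(ii) gives $\gamma_p \in S^\times$ with $\gamma_p\bar\gamma_p = \mu$. Let
\[ u_p = \Bigl( \nu \cdot \frac{1+y}{2} + \frac{1-y}{2}, \ 1, \ \gamma_p \Bigr). \]

For $p = 2$, we have $\Z_2G = \Z_2Q_8 \times (S \oplus Sy)$, where $S = R[\langle w \rangle]$ and $R = \Z_2A/N_A$. The ring $S$ is the pullback of $R[w]/(w^2-1)$ and $R[\ii]$ over $(R/2R)[w]/(w^2-1)$. In each local factor of $R$, either $\nu = \mu = 1$, or $\nu \equiv -1 \bmod 4$ and $\mu \equiv \ii \bmod 2$. In both cases, the elements
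\[ \frac{\nu+1}{2} + \frac{\nu-1}{2}\,w \in R[w]/(w^2-1) \qquad \text{and} \qquad \mu \in R[\ii] \]
agree modulo $2$. They therefore define a symmetric unit of $S$ whose values at $w = 1, -1, \ii$ are $\nu, 1, \mu$. By Lemma \ref{lemma:norms}~(iii), this unit equals $\gamma_2\bar\gamma_2$ for some $\gamma_2 \in S^\times$. Let $u_2 = (1,\gamma_2)$.

By construction, $\eps(u) = \rho$ and the three non-trivial linear characters take the value $1$ at $u$. Each two-dimensional irreducible representation is induced from a character of $A \times \langle w \rangle$ which restricts to some $\chi$ on $A$ and sends $w$ to $1$, $-1$ or $\ii$, where $\chi \ne 1$ in the first two cases. The determinant of $u$ is then $\nu(\chi)$, $1$ or $\mu(\chi)$ respectively. In the first two cases the component is a matrix algebra over its centre, and in the third case $\mu(\chi)$ is totally positive. Hence $u$ is admissible, and the class of $\rho$ lies in $\SF(G)$ by Proposition \ref{prop:criterion}.

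The classes of $\rho^{(0)}, \dots, \rho^{(d-1)}$ generate the subgroup $1 \times \{\pm 1\}^d$ of $(\Z/8)^\times \times \prod_k (\Z/p_k)^\times$. Since $-1$ is a non-square modulo each $p_k$, this subgroup is a complement to $\FF(G) = \pm((\Z/8m)^\times)^2$ in $\{ r : r \equiv \pm 1 \bmod 8 \}$. The latter group contains $\SF(G)$ by Lemma \ref{lemma:basic}~(iii),~(iv). It is therefore equal to $\SF(G)$, and $\SF(G)/\FF(G) \cong (\Z/2)^d$. \qed

\section{CW-complexes after a single stabilisation} \label{s:CW}

The aim of this section is to prove Theorem \ref{thmx:CW}. We recall the classification results which we need in Section \ref{ss:CW-prelim}, and combine them with Theorem \ref{thmx:main} in Section \ref{ss:CW-proof}.

\subsection{Preliminaries on CW-complexes} \label{ss:CW-prelim}

Let $G$ be a finite group and let $n \ge 2$. A \textit{$(G,n)$-complex} is a connected $n$-complex with fundamental group $G$ and $(n-1)$-connected universal cover. A finite $(G,n)$-complex $X$ is \textit{minimal} if $(-1)^n\chi(X)$ is as small as possible. The group $G$ has \textit{free period $k$} if $\Z$ has a $k$-periodic resolution by finitely generated free $\Z G$-modules. In that case $H^k(G;\Z) \cong \Z/|G|$, and the action of $\Aut(G)$ on this group has an image $\Aut_k(G) \le (\Z/|G|)^\times$. If $G \ne 1$, then a finite $(G,n)$-complex $X$ has $\wt X \simeq S^n$ if and only if $G$ has free period $n+1$ and $X$ is minimal (see \cite[Section 3]{HN25}).

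We use the following results. Part (i) is due to Dyer \cite[Theorem 1]{Dy78} and Browning \cite[Theorem 5.4]{Br78} (see \cite[Section 3.1]{HN25}). Part (ii) is due to Dyer \cite[Theorem 9.1]{Dy76} (see \cite[Theorem 3.4]{HN25}). Part (iii) is due to Dyer and Davis (see \cite[Proposition 4.2]{HN25}).

\begin{thm} \label{thm:known}
Let $G \ne 1$ be finite and let $n \ge 2$.
\begin{clist}{(i)}
\item If $X$ and $Y$ are finite $(G,n)$-complexes with $\chi(X) = \chi(Y)$, then $X \vee 2S^n \simeq Y \vee 2S^n$. Furthermore, $X \vee S^n \simeq Y \vee S^n$ unless $X$ is minimal and $G$ has free period $n+1$.
\item If $G$ has free period $n+1$, then the homotopy types $Y \vee S^n$, where $Y$ is a minimal finite $(G,n)$-complex, are in bijection with $\SF(G)/(\Aut_{n+1}(G) \cdot \FF(G))$.
\item If $G$ has free period $k$, then $\Aut_k(G) \le \SF(G)$.
\end{clist}
\end{thm}

\subsection{Proof of Theorem \ref{thmx:CW}} \label{ss:CW-proof}

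We first strengthen Theorem \ref{thm:known}~(iii).

\begin{prop} \label{prop:aut}
If $G$ has free period $k$, then $\Aut_k(G) \le \FF(G)$.
\end{prop}

\begin{proof}
Let $\theta \in \Aut(G)$ act on $H^k(G;\Z)$ as multiplication by $r$. Since $r \in \SF(G)$, Theorem \ref{thmx:main} allows us to assume that $\Pi(G)$ is non-empty, and it then suffices to show that $r$ is a square modulo $|G|$. The Sylow subgroups of $G$ are cyclic or quaternion. Since $G$ has a quotient $Q_{8m}$, its Sylow $2$-subgroups are quaternion, and so $4 \mid k$.

Let $T$ be a Sylow subgroup of $G$. Inner automorphisms act trivially on cohomology, so we may assume that $\theta(T) = T$. The restriction $H^k(G;\Z) \to H^k(T;\Z)$ is surjective, so $\theta|_T$ acts on $H^k(T;\Z) \cong \Z/|T|$ as multiplication by $r$. An automorphism of a cyclic or quaternion group acts on $H^4(T;\Z)$ by a square \cite[Section 8]{Sw60}. Taking cup powers, the same holds in degree $k$. Hence $r$ is a square modulo $|T|$ for every $T$, as required.
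\end{proof}

Now let $X$ be as in Theorem \ref{thmx:CW}. If $G = 1$, then $X$ is homotopy equivalent to a wedge of $n$-spheres and $h(X) = 1$. Suppose that $G \ne 1$. By Theorem \ref{thm:known}~(i), the finite $n$-complexes stably equivalent to $X$ are the finite $(G,n)$-complexes with the same Euler characteristic, and $h(X) = 1$ unless $\wt X \simeq S^n$. If $\wt X \simeq S^n$, then Theorem \ref{thm:known}~(ii) and Proposition \ref{prop:aut} give $h(X) = |\SF(G)/\FF(G)|$. This is a power of two by Theorem \ref{thmx:main}.

Finally, let $n \equiv 3 \bmod 4$ and $d \ge 0$, and let $m$ be as in Theorem \ref{thmx:rank}, with $m = 1$ if $d = 0$. As a group of unit quaternions, $Q_{8m}$ acts freely and linearly on $S^n$. By Theorem \ref{thmx:rank}, the quotient $X = S^n/Q_{8m}$ has $h(X) = 2^d$. \qed

\end{document}
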